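# Optimal Moment Estimation in the Message Passing Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players at the vertices of a connected graph hold non-negative vectors of length $n$ and want a $(1\pm\epsilon)$ approximation to the $p$-th moment of their sum. For $1<p\le 2$, Jayaram and Woodruff gave a public-coin protocol that sends $O(\epsilon^{-2}(\log\log n+\log d+\log 1/\epsilon))$ bits over each edge, where $d$ is the diameter. We show that for every fixed $1<p<2$, $O(\epsilon^{-2}+\log\log n)$ bits per edge suffice on every graph. This is optimal on every graph with a cut of bounded size, and in particular on every tree. On the line each player speaks once, which gives an insertion-only streaming algorithm with the same space when a random oracle and a clock are available. For $p=2$ we improve their bound to $O(\epsilon^{-2}\log(d+1)+\log\log n)$.

## 1 Introduction

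Frequency moments have been a basic test case for computing on massive data since the work of Alon, Matias and Szegedy [AMS99]. The $p$-th moment of a vector $X\in\mathbb Z_{\ge0}^n$ is $F_p=\|X\|_p^p$. For $p\le2$, linear sketches give a $(1\pm\epsilon)$ approximation with $O(\epsilon^{-2}\log n)$ bits, and this is optimal for streams with deletions [KNW10]. This paper asks how much of that cost remains when the data can only grow.

**Multi-Party Communication.** In the message passing model, $m$ players sit at the vertices of a connected graph $G$ of diameter $d$ and communicate along its edges. Player $v$ holds a non-negative vector $X_v$, and $X=\sum_vX_v$. The *max-communication* of a protocol is the largest number of bits that cross one edge. A protocol is *one-shot* if every player sends at most one message. A one-shot protocol on the line is a streaming algorithm that has free random bits and knows its position in the stream.

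Jayaram and Woodruff [JW19] estimate $F_p$, $1<p\le2$, with max-communication $O(\epsilon^{-2}(\log\log n+\log d+\log1/\epsilon))$. They observe that an $\Omega(\epsilon^{-2}\log n)$ lower bound would therefore need a graph of large diameter, such as the line. Braverman and Zamir [BZ25] later proved an $\Omega(\epsilon^{-2}\log(\epsilon^2m))$ lower bound for $F_2$ on streams of length $m$. They withdrew a claimed extension to $1<p<2$. We show that in this range the diameter does not matter at all.

### 1.1 Our Contributions

| Problem | Bound of [JW19] | This work | Notes |
|---|---|---|---|
| $1<p<2$, any graph | $O(\epsilon^{-2}(\log\log n+\log d+\log\frac1\epsilon))$ | $O(\epsilon^{-2}+\log\log n)$ | two messages per edge |
| $1<p<2$, line | $O(\epsilon^{-2}\log n)$ | $O(\epsilon^{-2}+\log\log n)$ | one-shot |
| $p=2$, any graph | $O(\epsilon^{-2}(\log\log n+\log d+\log\frac1\epsilon))$ | $O(\epsilon^{-2}\log(d+1)+\log\log n)$ | one-shot |

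**Theorem 1.** *Fix $1<p<2$. On every connected graph there is a protocol that outputs a $(1\pm\epsilon)$ approximation to $F_p$ with probability $3/4$ and always has max-communication $O(\epsilon^{-2}+\log\log n)$. It uses each edge of a spanning tree once in each direction. On a line ending at the output player it is one-shot.*

**Theorem 2.** *On every connected graph of diameter $d$ there is a one-shot protocol that outputs a $(1\pm\epsilon)$ approximation to $F_2$ with probability $3/4$ and has max-communication $O(\epsilon^{-2}\log(d+1)+\log\log n)$.*

Standard reductions show that Theorem 1 is tight.

**Theorem 3.** *Fix $1<p\le2$ and let $n^{-1/2}\le\epsilon\le1/2$. If deleting $w$ edges disconnects $G$, then every protocol for $F_p$, with any number of rounds, has max-communication $\Omega((\epsilon^{-2}+\log\log n)/w)$.*

Thus for $1<p<2$ the max-communication is $\Theta(\epsilon^{-2}+\log\log n)$ on all trees, all planar graphs and all graphs of bounded degree. Even for constant $\epsilon$, the bound on the line drops from $\log n$ to $\log\log n$.

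On a general graph, the protocol of Theorem 1 takes $O(m)$ rounds, whereas that of [JW19] is one-shot and takes $d$ rounds. Whether Theorem 1 holds for one-shot protocols on every tree is left open.

The main tool is a filter that removes light items. It picks an item in the left half of an interval, and passes an item from the right half only if the two have the same short hash. One such step thins a frequent item by a factor $K$ and a rare item by almost $K^2$, which is enough because $p<2$. We need about $\log n/\log K$ nested steps, and storing a state for each would cost $\log n$ bits. We arrange that an inner step runs only when the state of every outer step is determined by the position and the public coins. Then only one state is stored.

The filter does not know where in the stream an item is concentrated, so it guesses intervals at random. This forces $K$ to be polylogarithmic in $n$, which is too coarse for the final estimate. We therefore use the filter's output as a clock and re-index the stream by its ticks. The new stream is shorter and allows a smaller $K$. Repeating this gives a hierarchy in which expensive stages are shared by many samples, so that an average sample costs $O(1)$ bits.

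### 1.2 Other Related Work

The closest earlier result is due to Braverman, Garg, Li, Wang, Woodruff and Zhang [BGL+24]. They solve the needle problem on the line with $O(\log\log n\cdot\log\log\log n)$ bits when the needle has density at least $n^{-1/2}$. Their needle is randomly placed, whereas our inputs are arbitrary. See also [VY25] for randomly placed heavy hitters and [BVWY18] for moments in random order.

Recursion without a stack was used by Braverman, Garg and Zamir [BGZ21] for the coin problem. Picking an item and waiting for it to recur is the idea of pick-and-drop sampling [BO13].

We reduce a norm to a maximum by exponential scaling [And17], and remove bias by the multilevel method of Giles [Gil08]. Woodruff, Xie and Zhou [WXZ26] combine these two ideas to obtain *total* communication $\tilde O(m+m^{p-1}/\epsilon^2)$ in the coordinator model, with polylogarithmic factors hidden.

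For $p<1$, Cohen [Coh17] gives mergeable sketches of size $O(\epsilon^{-2}+\log\log n)$. Theorem 2 follows the tree aggregation of [JW19]. It adds the vector rounding of [AGL+17] and the use of two independent roundings, as in [ZLK+17].

### 1.3 Road Map

Section 2 fixes the model. Section 3 proves Theorem 1, Section 4 proves Theorem 2, and Appendix A proves Theorem 3.

## 2 Preliminaries

Inputs satisfy $X_v\in\{0,\dots,M\}^n$ with $m,M\le\mathrm{poly}(n)$. For general $m$ and $M$, replace $\log\log n$ by $\log\log(mnM)$. As in [JW19], the players know $G$, share an unlimited random string and have unlimited local computation. A player $\mathcal C$, fixed in advance, gives the output. Logarithms are base 2, and $z_+=\max(z,0)$.

For Section 3, fix exponents
$$1<p<q<r<s<2,\qquad s=\frac{2a}{a+1}\ \text{ for an integer } a.$$
All constants depend only on these exponents. The letter $C$ denotes a sufficiently large constant that may change between occurrences, and $R_0$ is a large constant chosen last.

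A *scan* reads a sequence of positions once. At each position it sees the index, the content, the public coins and the memory left by the previous position. Our stream has positions $(v,i,c)\in[m]\times[n]\times[M]$ in lexicographic order. Such a position holds item $i$ if $X_v(i)\ge c$ and is empty otherwise.

**Lemma 1.** *A scan with $b$ bits of memory gives a protocol with max-communication $2b$ on any connected graph, and a one-shot protocol on a line ending at $\mathcal C$.*

*Proof.* Number the players in depth-first order from $\mathcal C$ and pass the memory along the depth-first traversal. Each player processes its positions when first visited. On the line, pass the memory from one end to the other. ∎

A *sample* $u$ is a vector of independent weights $w_{u,i}$, each distributed as $\mathrm{Exp}(1)^{-1/p}$.

**Lemma 2.** *Let $x\ge0$ satisfy $\|x\|_p\le1$. Take $k$ independent samples and put $\xi_{u,i}=w_{u,i}x_i$. For $z>0$:*

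- (a) $\Pr[\max_i\xi_{u,i}\le z]=\exp(-\|x\|_p^pz^{-p})$;
- (b) $\Pr[\|\xi\|_q>z]\le Ckz^{-p}$;
- (c) $\Pr[\sum_i\min(\xi_{u,i},1)^q>z]\le Ce^{-z}$.

*Proof.* We have $\Pr[\xi_{u,i}\le z]=\exp(-x_i^pz^{-p})$, which gives (a). Integrating the tail gives $\mathbb E\min(\xi_{u,i},z)^q\le\frac q{q-p}x_i^pz^{q-p}$. Part (b) follows from (a) and Markov's inequality for the truncated sum. The sum in (c) has independent terms in $[0,1]$ and bounded mean, so its exponential has bounded mean. ∎

## 3 Message Passing $F_p$ Estimation, $1<p<2$

### 3.1 Sources

A *weighted stream* on a finite item set $U$ is a sequence of positions, each giving a non-negative mass to one item. Write $\xi_i(T)$ for the mass of item $i$ in an interval $T$. We omit $T$ when it is the whole stream.

**Definition 1.** A *source* with *unit* $\theta\in(0,1]$ and *height* $H\ge1$ partitions the positions into $2^H$ consecutive, possibly empty, intervals called *slots*. The index of the current slot is available to the scan.

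A slot may be queried once, at its first position, with a set $S\subseteq U$. The caller must be able to recompute $S$ while it waits. The slot gives at most one answer, an item of $S$, whose name is available at one position of the slot. Different slots use independent coins.

There are weights $\psi_i(J)\in[0,1]$ and $\nu_i(J)\ge0$, zero on empty slots, such that for $i\in S$
$$\psi_i(J)-\sum_{j\in S\setminus\{i\}}\nu_j(J)\ \le\ \Pr[J\text{ answers }i]\ \le\ \psi_i(J).\tag{1}$$

The weights appear only in the analysis. The *size* of a source is $\max(H,\log1/\theta)$. An *inert* slot never answers and has zero weights.

Our sources are built at random, and (1) is conditional on the choices that fix the slots and weights. Sources are *independent* if, given these choices, all their slots use independent coins.

Fix an item $i$ and suppose $J$ is queried with $S$. An *ideal* answer is $i$ with probability $\psi_i(J)\mathbf 1[i\in S]$ and is absent otherwise. By (1), the real and ideal answers can be coupled so that they differ with probability at most
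$$\sum_{j\in S\setminus\{i\}}\big(\psi_j(J)+\mathbf 1[i\in S]\,\nu_j(J)\big).\tag{2}$$

Define
$$\Psi_i(T)=\sum_{J\subseteq T}\psi_i(J),\qquad V_i=\sum_J\nu_i(J),\qquad e_i=(\Psi_i-\xi_i/\theta)_+ .$$
The *potential* of item $i$ is $P_i=\Psi_i+V_i+e_i^2$, and $P=\sum_iP_i$.

**Definition 2.** A source is *$\delta$-good* if $\theta^{2-r}\le\delta^3$, $P\le\theta^{-r}$, and $|\theta\Psi_i(T)-\xi_i(T)|\le\delta$ for all items $i$ and intervals $T$.

In a $\delta$-good source $\theta\le\delta^3$, and every position has mass at most $\theta+\delta\le2\delta$. Goodness is preserved when the item set is restricted.

**The raw source.** Given $R$ and $\theta$, split every position into $\lceil R/\theta\rceil$ positions of equal mass, and make each a slot. A slot answers its item, if that item is in $S$, with probability $\min(1,\text{mass}/\theta)$.

If $\|\xi\|_q\le R$, then $\theta\Psi_i(T)=\xi_i(T)$, $V_i=e_i=0$ and $P\le|U|R/\theta$. So for any constant $c$, a choice $\theta=(|U|R)^{-C}$ makes this source $R^{-c}$-good. It needs no memory, and independent copies are free.

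### 3.2 Filtering Without a Stack

Fix a source of height $H$ and an integer $B\ge CH$. Put
$$A=B^a,\qquad K=\frac{AB}{1+H/A}\in[AB/2,\,AB].$$
Arrange the slots as the leaves of a complete binary tree, and identify each node with the union of its slots.

One *step* marks every internal node independently with probability $1/B$ and produces a source with unit $K\theta$. Its slots are the marked nodes that have no marked ancestor, together with the uncovered old slots, which are made inert. We pad with empty slots to keep the height $H$. A new slot $I$ with halves $I_0,I_1$ handles a query $S$ as follows, using public coins.

> 1. Draw a uniform function $f:U\to[A]$ and a uniform label $g_J\in[A]$ for each old slot $J$ in $I_1$. For each old slot $J$ in $I_0$, draw a set $U_J$ containing each item independently with probability $1/A$.
> 2. **Pick.** Query the slots $J$ of $I_0$ in order, with $S\cap U_J$, until one answers some item $j$. Set $b=f(j)$. If none answers, set $b=1$.
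> 3. **Confirm.** Query in order the slots $J$ of $I_1$ that have $g_J=b$, with $S\cap f^{-1}(g_J)$. Return the first answer, if there is one.

**Lemma 3.** *After $L\ge1$ steps we obtain a source with unit $\theta'=K^L\theta$, which needs $O(\log(BL))$ bits of memory beyond the original source. Denote its quantities by primes. For every item $i$ and fixed interval $T$, with $y=\Psi_i(T)/K^L$ and expectations over the marks,*

- (a) $\mathbb E\Psi_i'(T)\le y$ and $\mathbb E(\Psi'_i(T)-y)_+^2\le4y$;
- (b) $\mathbb E(y-\Psi'_i(T))_+\le 2HLy/B+1+2\sqrt y$;
- (c) $\mathbb EP_i'\le K^2\big((\xi_i/\theta')^q+(\theta/\theta')^sP_i\big)$.

*Proof.* We first analyze a single step.

*Weights.* Fix $i$ and let $\alpha(I)=1-\prod_{J\subseteq I}(1-\psi_i(J)/A)$. We claim that (1) holds with
$$\psi'_i(I)=\Big(\alpha(I_0)+\frac{1-\alpha(I_0)}A\Big)\alpha(I_1),\qquad \nu_j'(I)=\sum_{J\subseteq I}\Big(\frac{\psi_j(J)}A+\frac{\nu_j(J)}{A^2}\Big).$$

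Sample in advance the answer of every old slot in $I$ to its set, $S\cap U_J$ or $S\cap f^{-1}(g_J)$, whether or not the slot is queried. The pick is $i$ with some probability $\pi\le\alpha(I_0)$. Since $f$ is independent of the pick, $b=f(i)$ with probability $\pi+(1-\pi)/A$. Given $f$ and the pick, some slot of $I_1$ answers $i$ with probability at most $\alpha(I_1)$. Returning $i$ requires both events, which proves the upper bound.

With ideal answers, the procedure returns $i$ with probability exactly $\psi_i'(I)$. An item $j\in S\setminus\{i\}$ lies in the set of a given slot with probability $1/A$, and lies there together with $i$ with probability $1/A^2$. Summing (2) over the slots proves the lower bound.

*Counting.* For an internal node, $\alpha(I_0)\alpha(I_1)=\alpha(I_0)+\alpha(I_1)-\alpha(I)$. Summing over the internal nodes of the subtree rooted at a node $W$ gives
$$\sum_{I\subseteq W}\alpha(I_0)\alpha(I_1)=\Psi_i(W)/A-\alpha(W).\tag{3}$$
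Let $u=\Psi_i(T)/A$, and let $Q$ be the sum of $\psi'_i(I)$ over all internal nodes $I\subseteq T$. Then
$$u-2H\ \le\ Q\ \le\ \min(u,u^2)+Hu/A.\tag{4}$$
Indeed, the slots inside $T$ are covered by at most $2H$ disjoint nodes inside $T$, so (3) gives the lower bound. It also gives $\sum_I\alpha(I_0)\alpha(I_1)\le u$. This sum is at most $u^2$ because $\alpha(I)\le\Psi_i(I)/A$ and each pair of slots is separated by exactly one node. Finally $\sum_I\alpha(I_1)\le Hu$, since a slot has $H$ ancestors.

An internal node becomes a slot with probability between $(1-H/B)/B$ and $1/B$. Also, $\Psi_i'(T)$ is at most the sum of $\psi_i'(I)$ over all marked $I\subseteq T$. That sum has mean $Q/B$ and variance at most $Q/B$. By (4) we have $Q/B\le\Psi_i(T)/K$, and therefore
$$\mathbb E\Psi_i'(T)\le\frac QB\le\frac{\Psi_i(T)}K,\qquad \mathbb E\Big(\Psi_i'(T)-\frac{\Psi_i(T)}K\Big)_+^2\le\frac QB,\tag{5}$$
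$$\mathbb E\Psi_i'(T)\ge\Big(1-\frac{2H}B\Big)\frac{\Psi_i(T)}K-\frac{2H}B.\tag{6}$$

*Parts (a) and (b).* Iterating (5) bounds the mean. Let $\Psi^{(\ell)}$ be the value of $\Psi_i(T)$ after $\ell$ steps. Then
$$\Psi^{(L)}-y=\sum_{\ell=1}^LK^{\ell-L}\big(\Psi^{(\ell)}-\Psi^{(\ell-1)}/K\big).$$
By (5) and Minkowski's inequality, the positive part has $L^2$ norm at most $\sum_\ell K^{\ell-L}\sqrt{yK^{L-\ell}}\le2\sqrt y$. This proves (a). Iterating (6) gives $\mathbb E\Psi^{(L)}\ge(1-2HL/B)y-1$, which together with (a) proves (b).

*Part (c).* Consider one step, with $T$ the whole stream. Put $z=\xi_i/\theta$ and $\tilde P=\Psi_i+V_i/A+e_i^2$. Since $u\le(z+e_i)/A$, (4) gives
$$Q\le4(z/A)^q+(4e_i^2+H\Psi_i)/A^2 .$$
We have $e_i'\le(\Psi_i'-\Psi_i/K)_++e_i/K$. So (5) and the formula for $\nu'$ give
$$\mathbb E\Psi_i'\le\frac QB,\qquad \mathbb Ee_i'^2\le\frac{2Q}B+\frac{2e_i^2}{K^2},\qquad \frac{\mathbb EV_i'}A\le\frac H{BA^2}\Big(\Psi_i+\frac{V_i}A\Big).$$
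Add these, and use $K\le AB$ and $K^s\le A^2$:
$$\mathbb E\tilde P'\le\frac{12}B\Big(\frac zA\Big)^q+\frac{13H}{BA^2}\tilde P\le12B\Big(\frac zK\Big)^q+K^{-s}\tilde P .$$
As $K^{q-s}\le1/2$, after $L$ steps we have $\mathbb E\tilde P'\le24B(\xi_i/\theta')^q+K^{-sL}P_i$. Now $P_i'\le A\tilde P'$ and $24AB\le K^2$ give (c).

*Memory.* The current slot at every level is a function of the public coins and the index of the current original slot. Call a slot *open* if it has been queried and has neither answered nor ended. The open slots form a chain that descends from level $L$. The state of an open slot $I$ above level 0 is either "still picking" or a value $b\in[A]$.

Suppose a slot $J$ directly below $I$ is open. If $J\subseteq I_0$, then $I$ is still picking. If $J\subseteq I_1$, then $b=g_J$. So it suffices to store the level and the state of the lowest open slot. All other states, and all query sets, can be recomputed from these and the caller's set.

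An answer moves up the chain at the position where it occurs, and its name is available there. If it reaches a slot that is picking, that slot computes $b$ and becomes the lowest open slot. When slots end, the states above them are recomputed before the index advances. ∎

### 3.3 Sharing and Shortening a Source

To *split* a source into $g$ parts, assign each slot to a uniformly random part. In a given part the other slots are inert, and the unit is multiplied by $g$. Given the assignment, the parts are independent sources. They share one memory, because the current slot belongs to only one of them.

**Lemma 4.** *There are constants $c_1,c_2$ with the following property for integers $R\ge R_0$. Let $\|\xi\|_q\le R$, and take an $R^{-c_1}$-good source of size at most $R$. Apply Lemma 3 with $B=R^{15}$ and the largest $L$ for which $\theta'\le R^{-c_2}$. Split the result into $g=R^{10}$ parts, and denote the quantities of a part by double primes.*

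*With probability $1-2R^{-2}$, each of the first $R$ parts is $1/(2R)$-good and has $2P''\le(\theta'')^{-r}$. Moreover, $\mathbb EP''\le R^C\|\xi\|_q^q+1/R$.*

*Proof.* We have $H,L\le R$ and $K\le R^{15(a+1)}$. Choose $c_2$ large, and then $c_1$ much larger. In particular $(\theta'')^{2-r}\le(2R)^{-3}$.

Given the marks, $\Psi''_i(T)$ has mean $\Psi_i'(T)/g$ and variance at most $\Psi'_i(T)/g$. Also $e_i''\le e_i'/g+|\Psi_i''-\Psi_i'/g|$. So splitting gives expected potential at most $3P'/g\le P'$. Lemma 3(c) and $P\le\theta^{-r}$ now give
$$\mathbb EP''\le K^2(\theta')^{-q}\|\xi\|_q^q+K^2\theta^{s-r}(\theta')^{-s}.$$
The last term is at most $1/R$, which proves the final claim. Since $r>q$, Markov's inequality gives $2P''\le(g\theta')^{-r}$ except with probability $R^{-3}$ per part.

For each item with $\xi_i>1/(8R)$, cut the stream into intervals of mass between $1/(32R)$ and $1/(16R)$, allowing the last to be lighter. There are $O(R^4)$ such pairs $(i,T)$. For each pair and each part, Lemma 3(b) gives
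$$\mathbb E\big(\xi_i(T)-\theta''\Psi''_i(T)\big)_+\le R^{-c_1}+2R^{-13}+\theta'+2\sqrt{\theta'}+\sqrt{g\theta'}\le R^{-12}.$$
So, except with probability $O(R^{-6})$, these deficits sum to at most $1/(32R)$ over all pairs and the first $R$ parts.

An arbitrary interval $T$ contains intervals of the cut that carry all but $1/(8R)$ of its mass. Hence $\theta''\Psi_i''(T)\ge\xi_i(T)-5/(32R)$. This also holds trivially for the lighter items.

For the other direction, the potential bound gives $\theta''\Psi''_i\le\xi_i+(\theta'')^{1-r/2}$. Subtracting the lower bounds for the two intervals outside $T$ gives $\theta''\Psi''_i(T)\le\xi_i(T)+1/(2R)$. ∎

The next lemma builds a clock from a good source.

**Lemma 5.** *Let $\delta\le1/R_0$ and $\|\xi\|_q\le1/\delta$. Query every slot of a $\delta$-good source with a fresh random set that contains each item independently with probability $\rho=\delta\theta^{r-1}$. Call the positions of the answers ticks, and cut the stream into blocks after each tick. The expected number of ticks is at most $P$. With probability $1-\delta$, every item has mass at most $15\delta$ in every block.*

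*Proof.* The first claim follows from (1), and holds for any source.

For each item $i$, cut the stream into intervals of mass between $3\delta$ and $5\delta$, plus a lighter remainder. There are at most $\delta^{-4}$ full intervals over all items. In such an interval $T$, the probabilities that the slots answer $i$ sum to at least
$$\rho(\Psi_i(T)-\rho P)\ge\rho\delta/\theta=\delta^2\theta^{r-2}\ge1/\delta .$$
So all full intervals contain ticks, except with probability $\delta^{-4}e^{-1/\delta}\le\delta$. In that case a block meets at most three intervals of any one cut. ∎

We call the following construction a *relay* with parameter $R$.

**Lemma 6.** *There is an integer constant $c\ge2$ with the following property for integers $R\ge R_0$. Let $\|\xi\|_q\le R$. From two independent $R^{-c}$-good sources of size at most $R$, one can build $R$ independent sources of size $O(\log R)$ that are all $1/R$-good with probability $1-1/R$.*

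*The extra memory is $O(\log R)$ bits, plus one bit for each output in use. This bound holds even if the inputs are not good.*

*Proof.* Apply Lemma 4 to the first source, and keep its notation. Let $\bar R$ be a fixed power of $R$ with $\theta'\ge R/\bar R$. Apply Lemma 4 with parameter $\bar R$ to the second source, and run Lemma 5 on its first part. Both applications are valid if $c$ is large.

Except with probability $O(R^{-2})$, there are at most $R^C$ ticks, and $\theta\Psi_i(T)\le\theta'$ for every item $i$ and block $T$. Condition on such ticks. They are independent of the filtering and splitting of the first source. To keep the memory bounded in all cases, ignore ticks after the first $R^C$.

For a block $T$, let its *cell* $T^+$ be the union of the filtered slots that start in $T$. The cells, padded with empty ones, are the slots of the output sources. There is one output for each of the first $R$ parts, with unit $\theta''$. It passes a query for a cell to the slots of its part in that cell, in order, until one answers. We store the two filters, the number of ticks, the current cell index, and one "already answered" bit for each output in use.

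By (2), an output has weights
$$\psi^*_i(T^+)=1-\prod_{J\subseteq T^+}(1-\psi_i''(J)),\qquad \nu^*_i(T^+)=\sum_{J\subseteq T^+}(\psi''_i(J)+\nu_i''(J)).$$
Thus $P^*\le2P''$, and $\Psi^*_i\le\Psi''_i$ on every interval. It remains to bound the loss $D_i=\sum_T(\Psi''_i(T^+)-\psi_i^*(T^+))$.

This loss is at most the sum of $\psi_i''(J)\psi_i''(J')$ over pairs of distinct slots in a common cell. Hence $\mathbb ED_i\le g^{-2}\,\mathbb E\sum_T\Psi_i'(T^+)^2$.

The cell $T^+$ consists of the slots inside $T$ and at most one more. Put $y_T=\theta\Psi_i(T)/\theta'\le1$. Lemma 3(a) gives $\mathbb E\Psi_i'(T)^2\le9y_T$, so
$$\mathbb E\sum_T\Psi'_i(T^+)^2\le18\sum_Ty_T+2\,\mathbb E\Psi_i'\le40R/\theta'.$$
Therefore $\mathbb E[\theta''D_i]\le40R^{-9}$.

At most $R^4$ items have $\xi_i>1/R$. Except with probability $O(R^{-3})$, each of them has $\theta''D_i\le1/(4R)$ in each output. An interval meets at most two cells that it does not contain, so on that interval $\Psi_i^*\ge\Psi_i''-D_i-2$. With Lemma 4, this gives accuracy $1/R$. For the lighter items the lower bound is trivial. ∎

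### 3.4 Estimating Many Maxima

Let $R_0$ be a power of 16, and put $R_{\ell+1}=R_\ell^c$. Let $R_*$ be the first term that is at least $(\epsilon^{-1}\log(mnM))^C$. Set
$$\lambda=\log R_*=O(\log1/\epsilon+\log\log n).$$

For now, suppose the stream is divided into consecutive *epochs*, numbered up to $t^*$, where epoch $t$ has *scale* $\tau_t=2^t$. The boundaries are announced as they occur and are independent of the coins of this subsection. Write $X^t$ for the frequency vector of epoch $t$, and $X^{\le t}$ for the sum of the epochs up to $t$. Assume
$$\|X^{\le t}\|_p\le\tau_t\qquad\text{for all epochs } t\ge t^*-\lambda.\tag{7}$$

Take $k\le R_*^{1/4}$ independent samples, kept fixed across epochs. In epoch $t$, form a weighted stream on $[k]\times[n]$. Each occurrence of $i$ becomes $k$ positions, the $u$-th of which gives mass $w_{u,i}/\tau_t$ to $(u,i)$.

For each stage $\ell$ with $R_\ell\le R_*$, divide the samples into consecutive groups of $R_\ell^{1/4}$, the last possibly smaller. Each group has a relay with parameter $R_\ell$ for its own items. Its inputs are two outputs of the enclosing group's relay at stage $\ell+1$. The single top relay uses two raw sources.

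The size conditions of Lemma 6 hold, because $O(\log R_{\ell+1})\le R_\ell$ and $O(\log(mnMR_*))\le R_*$. All relays restart with fresh coins in every epoch. Their total memory is
$$\sum_\ell\lceil kR_\ell^{-1/4}\rceil\cdot O(\log R_\ell)=O(k+\lambda).$$

Put $Z_u=\max_iw_{u,i}X(i)/\tau_{t^*}$.

**Lemma 7.** *There is a constant $c_3$ such that, for every sample $u$ and integer $1\le j\le\lambda/c_3$, there is an estimate $\hat Z_{u,j}$ that under (7) satisfies*
$$\Pr\big[|\hat Z_{u,j}-Z_u|>2^{-j}\big]\le2^{-10j}.$$
*Computing it takes $O(2^{qj}j^C)$ bits beyond the relays. Whether it is computed has no effect on the other estimates. Within an epoch it never decreases.*

*Proof.* Take $c_3\ge20$ large. Use the relay that contains $u$ at the first stage with $R=R_\ell\ge2^{c_3j}$, so that $\log R=O(j)$. Put $\eta=2^{-j}/8$ and $W=\log R$. Call the last $W$ epochs the *window*. Below, $\xi$ denotes the stream of sample $u$ in one epoch, and $\theta$ is the unit of the relay's outputs.

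Apply Lemmas 2 and 6 to this relay and to those above it. Except with probability $O(WR^{-3/4})$, in every epoch of the window its outputs are $1/R$-good, and
$$\|\xi\|_q\le R,\qquad \sum_i\min(\xi_i,1)^q\le\log R.$$
Condition on the weights and on the construction of the relays, and assume these facts.

*Finders.* A finder takes one output source. It applies Lemma 3 with $B=\Theta(\log^2R)$, large enough that $2HL/B\le10^{-3}$, and with the largest $L$ for which $\theta'\le10^{-7}\eta$. It then draws one set $S$, containing each item independently with probability
$$\rho=\frac{(\theta')^q}{10^4K^2\log R}.$$
It queries every slot with $S$ until it receives an answer.

Let $T$ be a prefix of the epoch with $\xi_i(T)\ge\eta$. We claim that the finder's answer is $i$, and arrives within $T$, with probability at least $\rho/2$. Condition on $i\in S$. Each of the following events has probability at least $0.99$.

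- $\Psi'_i(T)\ge10$. This follows from Lemma 3(b), since $y\ge10^6$.
- No other item of $S$ has mass above 1. There are at most $\log R$ such items in all.
- The other items of $S$ with mass at most 1 have total potential at most $0.1$.

For the last event, Lemma 3(c) bounds the expected total by
$$\rho K^2\big((\theta')^{-q}\log R+\theta^{s-r}(\theta')^{-s}\big)\le2\cdot10^{-4}.$$
Here we used $\theta\le1/R$, $\theta'\ge\eta/\mathrm{polylog}\,R$, and that $c_3$ is large.

Given the three events, (1) shows that another item is answered with probability at most $0.1$. It also shows that no slot in $T$ answers $i$ with probability at most $e^{-9.9}$. This proves the claim.

In every epoch we run $N=\lceil2\rho^{-1}\log R\rceil=2^{qj}\,\mathrm{polylog}\,R$ finders on separate outputs. One of them finds $i$ within $T$, except with probability $1/R$.

*Counters.* Let $h:[n]\to[\lceil\theta^{-r}\rceil]$ be an independent random function, fixed across epochs. When a finder receives an item $i$, it starts a counter that stores $h(i)$. The counter lives for $W$ epochs, including the current one. Using an output of its own, it queries every later slot with $h^{-1}(h(i))$, and it records the number of answers in each epoch.

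Consider a counter that is active on an interval $T$ of an epoch. The item $i$ and the interval $T$ are independent of $h$ and of the coins of the counter's source. The other items with the same hash have expected total potential at most 1. So by (1), the conditional mean of the count is within 1 of $\Psi_i(T)$ in expectation. Its conditional variance is at most its conditional mean. Since $\theta\le R^{-3}$,
$$\mathbb E\,|\theta\cdot\text{count}-\xi_i(T)|\le1/R+\theta+\sqrt{2\theta R}\le4/R.$$
The window contains at most $NW^2$ such counts. Their errors sum to at most $\eta$, except with probability $4NW^2/(R\eta)$.

*The estimate.* Let $\hat Z_{u,j}$ be the maximum, over the live counters, of $\sum_t2^{t-t^*}\theta\cdot\text{count}_t$. If there is no counter, let it be 0. When the errors sum to at most $\eta$, we have $\hat Z_{u,j}\le Z_u+\eta$.

For the lower bound, let $i$ attain $Z_u$, and measure mass at scale $\tau_{t^*}$. The epochs before the window have norm at most $\tau_{t^*}/R$, by (7). By Lemma 2(a), they give no item a mass above $\eta$, except with probability $1/(R\eta)$.

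Consider the first epoch of the window in which $\xi_i\ge\eta$. In that epoch, $i$ is found by the time its mass reaches $\eta$. Its uncounted mass in the window is therefore at most $\sum_t2^{t-t^*}(\eta+2/R)\le3\eta$. The same bound holds if there is no such epoch. Thus $\hat Z_{u,j}\ge Z_u-5\eta$.

The failure probabilities sum to at most $R^{-1/2}\le2^{-10j}$. The memory is $N\cdot\mathrm{polylog}\,R=O(2^{qj}j^C)$.

Finally, each pair $(u,j)$ needs $N(W+1)$ outputs. A relay serves at most $R^{1/4}\log R$ pairs and at most $R^{1/4}$ child relays, so its $R$ outputs suffice to give each of them separate outputs. An unused output costs no memory and affects no other output. ∎

### 3.5 Tracking the Scale

**Lemma 8.** *A scan with $O(\lambda)$ bits can announce epochs $3,4,\dots,t^*$ so that, if $X\ne0$, then with probability $0.95$ both (7) and $\tau_{t^*}\le512\|X\|_p$ hold.*

*Proof.* In an epoch of scale $\tau\ge8$, run two tests with fresh coins. End the epoch after the first update at which either test fires. Let $x$ be the frequency vector of the epoch so far. Both tests are scans, so we may analyze them on any fixed prefix of the remaining stream.

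*The fine test.* Apply Lemma 7 to this single epoch, with $\lceil C\log\lambda\rceil$ samples and $j=\lceil\frac12\log\lambda\rceil$. This takes $O(\lambda+\lambda^{q/2}\,\mathrm{polylog}\,\lambda)=O(\lambda)$ bits. Fire when more than half of the estimates exceed $1/32$.

By Lemma 2(a), if $\tau/8\le\|x\|_p\le\tau$ then $\Pr[Z_u\le1/16]\le1/4$. If $\|x\|_p\le\tau/256$, then $\Pr[Z_u>1/64]\le1/4$. The estimates never decrease, and $2^{-j}\le1/64$. By Hoeffding's inequality and Lemma 7, the test has fired in the first case and has not fired in the second, each with probability $1-\lambda^{-3}$.

*The coarse test.* Put $R=R_*$, and let $\Gamma$ be a large fixed power of $R$. Take one sample, and give each occurrence of $i$ mass $w_i/(\Gamma\tau)$. Apply Lemma 4 to a raw source, run Lemma 5 on the first part, and fire at the first tick. This takes $O(\lambda)$ bits.

If $\Gamma\tau/2\le\|x\|_p\le\Gamma\tau$, then with probability $1-O(1/R)$ we have $\|\xi\|_q\le R$ and $\|\xi\|_\infty>15/R$. So the test has fired with probability $1-O(1/R)$.

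If $\|x\|_p\le\tau$, then $\|\xi\|_q\le R/\Gamma$ with probability $1-O(1/R)$. The expected number of ticks is then at most $R^C(R/\Gamma)^q+1/R\le2/R$. So the test has fired with probability $O(1/R)$.

*Combining the tests.* Let $t_1$ be least with $\tau_{t_1}\ge256\|X\|_p$. We stop testing at the public upper bound $\lceil\log(512mnM)\rceil$ for $t_1$, so the epoch number fits in $O(\lambda)$ bits. One update raises $\|x\|_p$ by at most 1. Conditioning on the start of each epoch and taking a union bound, the following hold with probability $0.95$:

1. Every epoch has $\|X^t\|_p\le\Gamma\tau_t$.
2. Epoch $t_1$, if it is reached, never ends.
3. Every epoch with $t_1-C\lambda\le t\le t_1$ has $\|X^t\|_p\le\tau_t/4$.

The second statement gives $\tau_{t^*}\le512\|X\|_p$. The first gives $\|X\|_p\le2\Gamma\tau_{t^*}$, so $t^*\ge t_1-O(\lambda)$.

Now let $t\ge t^*-\lambda$. The epochs of scale at most $\tau_t/(4\Gamma)$ have total norm at most $\tau_t/2$, by the first statement. The other epochs up to $t$ are covered by the third statement, and also have total norm at most $\tau_t/2$. This proves (7). ∎

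### 3.6 The $F_p$ Estimation Protocol

*Proof of Theorem 1.* Run Lemma 8, and with independent coins run Section 3.4 with $k=\lceil C\epsilon^{-2}\rceil$ samples. Define
$$\Phi(z)=\exp(-z^{-p}),\qquad \Phi(0)=0,\qquad Y_{u,j}=\Phi(\hat Z_{u,j}),\qquad Y_{u,0}=0 .$$
For $1\le j\le j^*=\lceil\frac12\log k\rceil$, publicly draw a list $S_j$ of $k_j=\lceil k2^{-rj}\rceil$ independent uniform indices from $[k]$. Compute only the estimates needed for
$$\bar Y=\sum_{j=1}^{j^*}\frac1{k_j}\sum_{u\in S_j}(Y_{u,j}-Y_{u,j-1}).$$
Output $\tau_{t^*}^p\,\bar Y/(1-\bar Y)$, or $0$ if $\bar Y\notin[0,1)$.

The choice of $R_*$ ensures $k\le R_*^{1/4}$ and $j^*\le\lambda/c_3$. Since $q<r<2$, the memory is always
$$O\Big(k+\lambda+\sum_jk_j2^{qj}j^C\Big)=O(\epsilon^{-2}+\log\log n).$$

If $X=0$, no item is found and the output is 0. Otherwise, condition on epochs that satisfy Lemma 8. Then $\mu=F_p/\tau_{t^*}^p$ lies in $[512^{-2},1]$. By Lemma 2(a), the variables $Z_u^{-p}$ are independent exponentials of rate $\mu$. Hence $\mathbb E\Phi(Z_u)=\mu/(1+\mu)$.

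The function $\Phi$ is Lipschitz with values in $[0,1]$. So Lemma 7 gives
$$\mathbb E(Y_{u,j}-\Phi(Z_u))^2=O(4^{-j}),\qquad\mathbb E(Y_{u,j}-Y_{u,j-1})^2=O(4^{-j}).$$

All the $Y_{u,j}$, whether computed or not, are defined on one probability space and are independent of the lists. Given their values, $\bar Y$ has mean $\frac1k\sum_uY_{u,j^*}$. Its conditional variance has expectation at most $\sum_jO(4^{-j})/k_j=O(1/k)$, because $r<2$.

This conditional mean is within $O(2^{-j^*})$ of $\frac1k\sum_u\Phi(Z_u)$ in $L^2$. The latter is an average of $k$ independent bounded variables. Altogether,
$$\mathbb E\Big(\bar Y-\frac\mu{1+\mu}\Big)^2=O(1/k).$$
Since $\mu$ is bounded above and below by constants, Markov's inequality shows that the output is $(1\pm\epsilon)F_p$ with conditional probability $0.95$. Lemma 1 turns this scan into the protocol. ∎

## 4 Message Passing $F_2$ Estimation

*Proof of Theorem 2.* Take a breadth-first tree rooted at $\mathcal C$. Let $S$ be a public $k\times n$ matrix of independent signs, with $k=\lceil C\epsilon^{-2}\rceil$, and put $\gamma=1/(4(d+1))$.

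Player $v$ adds $SX_v$ to the vectors received from its children, obtaining $x_v\in\mathbb Z^k$. Let $\Delta_v$ be the largest power of two that is at most $\max(1,\gamma\|x_v\|_2/\sqrt k)$. Each player other than the root rounds every coordinate of $x_v$, independently and without bias, to an adjacent multiple of $\Delta_v$. It sends the result to its parent.

The rounding error $\zeta_v$ is zero when $\Delta_v=1$. So its coordinates are always at most $\gamma\|x_v\|_2/\sqrt k$ in absolute value.

*Communication.* The message divided by $\Delta_v$ is an integer vector of $\ell_1$ norm at most $3k/\gamma$. It can therefore be encoded in $O(k\log1/\gamma)$ bits. Also $\|x_v\|_2\le(1+\gamma)^d\sqrt k\,mnM$, so $\log\Delta_v$ takes $O(\log\log n)$ bits.

*Error.* Fix $S$. Let $Q_v$ be the sum of the inputs in the subtree of $v$, and let $\Sigma=\sum_v\mathbb E\|x_v\|_2^2$. Taken from the leaves up, the $\zeta_v$ are martingale differences with conditionally independent coordinates. Each vertex has at most $d$ ancestors, so
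$$\Sigma\le\sum_v\|SQ_v\|_2^2+\gamma^2d\,\Sigma,\qquad\text{and hence}\qquad\Sigma\le2\sum_v\|SQ_v\|_2^2 .$$
The root's error $\sum_v\zeta_v$ has mean zero and a diagonal covariance, with entries at most $\beta=\gamma^2\Sigma/k$.

By non-negativity, the values $\|Q_v\|_2^2$ at any one depth sum to at most $F_2$. Thus $\mathbb E_S\sum_v\|SQ_v\|_2^2\le k(d+1)F_2$, and $\beta\le3F_2$ with probability $0.95$.

The quantity $\|SX\|_2^2/k$ has mean $F_2$ and variance at most $2F_2^2/k$. So it equals $(1\pm\epsilon/2)F_2$ with probability $0.95$.

Run the rounding twice in parallel, with the same $S$ and independent rounding coins. The root outputs the inner product of its two vectors, divided by $k$. Given an $S$ with the two properties above, this output has mean $\|SX\|_2^2/k$ and variance at most
$$\frac{2\beta\|SX\|_2^2+k\beta^2}{k^2}=O(F_2^2/k).$$
Chebyshev's inequality completes the proof. ∎

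## Appendix A: Proof of the Lower Bound

We use the following theorem of Chakrabarti and Regev [CR12]. Two parties hold $x,y\in\{0,1\}^t$ at Hamming distance $\Delta$. Any public-coin protocol that distinguishes $\Delta\le t/2-\sqrt t$ from $\Delta\ge t/2+\sqrt t$ with probability $2/3$ uses $\Omega(t)$ bits.

*Proof of Theorem 3.* Let two parties simulate the two sides of the cut. A protocol with max-communication $b$ makes them exchange at most $wb$ bits.

First give $(x,\mathbf 1-x)$ to a player on one side and $(y,\mathbf 1-y)$ to a player on the other, with all other inputs zero. Then $F_p=2^pt-(2^p-2)\Delta$. Let $t$ be a small constant times $\epsilon^{-2}$, so that $2t\le n$. A $(1\pm\epsilon)$ approximation separates the two cases, and so $wb=\Omega(\epsilon^{-2})$.

Next give the indicator vector of $4^j$ items, for $0\le j\le\log_4n$, to one player on the side not containing $\mathcal C$. A correct output determines $j$. For fixed coins, the output depends only on the bits that cross the cut, so it takes at most $2^{O(wb)}$ values. For some choice of coins it is correct for three quarters of the values of $j$. Hence $wb=\Omega(\log\log n)$. ∎
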